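\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SSS}{\mathbf{S}}

\begin{document}

\title{Linear syzygies and Lefschetz properties for Artinian Gorenstein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many linear syzygies are needed to restore the conjectures of Migliore and Nagel on Gorenstein algebras presented by quadrics. In socle degree three and codimension $n$, property $N_p$ implies the weak Lefschetz property if $n\le 2p+2$, and there are counterexamples with $n=4p+5$. The latter is exactly the least codimension in which the Sperner property can fail. In every socle degree at least four, and for every $p$, there are Koszul Gorenstein algebras with property $N_p$ and totally non-unimodal Hilbert vector. For level modules we determine all the degrees in which a Betti table, taken up to multiples, forces maximal rank. In particular, the Betti table of a complete intersection of at least three quadrics does not force the weak Lefschetz property.
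\end{abstract}

\maketitle

\section{Introduction}

A recurring theme in algebraic geometry is that an embedding behaves better as its equations and syzygies become simpler. The usual measure is the property $N_p$ of Green and Lazarsfeld, which asks that the minimal free resolution be linear for $p$ steps. Its first instance, $N_1$, says that the ideal is generated by quadrics. In this paper we ask to what extent simple syzygies force the Lefschetz properties of an Artinian algebra.

For $p=1$ the question was raised by Migliore and Nagel \cite{MN}, in the form of two conjectures in characteristic zero.

\begin{conjecture}[Injectivity]\label{conj:inj}
If $A$ is an Artinian Gorenstein algebra presented by quadrics, of socle degree at least three, then multiplication by a general linear form is injective on $A_1$.
\end{conjecture}

\begin{conjecture}[WLP]\label{conj:wlp}
Every Artinian Gorenstein algebra presented by quadrics has the weak Lefschetz property.
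\end{conjecture}

Gondim and Zappal\`a \cite{GZ} disproved both. Their Tur\'an algebras have socle degree $d$ and can satisfy $h_1>h_2>\dots>h_{\lfloor d/2\rfloor}$. Examples of socle degree three appear in \cite{GZ2,DN}. Idealization was then used to produce quadratic Gorenstein algebras with other unexpected properties \cite{MSS,MS,DV}, and Holleben and Nicklasson \cite{HN} showed that the first half of the Hilbert vector of a Koszul Gorenstein algebra can rise and fall in any pattern. However, the algebras of \cite{GZ} all fail $N_2$ (Remark \ref{rmk:turan}). One may therefore suspect that $N_1$ was simply too weak a hypothesis. As far as we know, no earlier counterexample comes with a long linear resolution.

We show that no fixed $p$ is enough, and that the number of linear steps required is proportional to the codimension $n$. Conjecture \ref{conj:inj} becomes true under $N_p$ when $n\le 2p+2$. In socle degree three, both conjectures remain false for algebras with property $N_p$ and $n=4p+5$, whose resolution is linear for about a quarter of its length. For the Sperner property, a consequence of the weak Lefschetz property, the answer is exact: \emph{the least codimension of a Gorenstein algebra of socle degree three which has property $N_p$ and is not Sperner is $4p+5$.}

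The other natural candidates for a positive result are the complete intersections \cite{RRR}. They have the weak Lefschetz property in three variables \cite{HMNW}, and when the generators have a common degree injectivity is known in an initial range of degrees \cite{BMMN}. It is natural to ask whether the shape of the Koszul resolution is responsible for this. Betti tables forcing the \emph{failure} of the weak Lefschetz property are studied in \cite{GS}, and Lefschetz properties of modules in \cite{Fl}. We prove that, for level modules, a Betti table taken up to multiples forces maximal rank only in the obvious degrees at the two ends.

Two limitations should be stated. The threshold for the weak Lefschetz property itself is located here only within a factor of two. And our examples with the Betti table of a complete intersection are not cyclic, so the conjecture for complete intersection \emph{algebras} remains open.

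Our strategy for the threshold is to count Koszul cycles. A subspace of $A_1$ that shrinks under multiplication produces a long linear strand, and Gorenstein duality turns this into an early nonlinear syzygy. To show that the count is sharp we use Nagata idealization, as in \cite{GZ}, but we replace the simplicial complex by a general curve of genus $g$ and degree $2g$. The syzygies of such a curve are governed by a theorem of Farkas and Kemeny \cite{FK}.

The paper is organized as follows. Section 2 fixes the notation and collects the facts on Koszul homology and pure resolutions that we need. Section 3 contains the results. Theorem \ref{thm:inj} is the positive statement, and it applies to all Artinian reductions of general canonical curves. Theorems \ref{thm:sperner} and \ref{thm:curve} give the threshold $4p+5$. Theorem \ref{thm:veronese} gives non-unimodal examples for all $p$ and all $d\ge4$. Theorem \ref{thm:modules} and Corollary \ref{cor:ci} treat modules.

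\section{Lefschetz properties, syzygies and pure resolutions}

\subsection{The Lefschetz and Sperner properties}

We work over $\C$. Let $V$ be a vector space of dimension $n$ and $R=\Sym V$. For a standard graded Artinian algebra $A$ we take $V=A_1$, we call $n$ the codimension, and we write $h_k=\dim A_k$. If $A$ is Gorenstein of socle degree $d$, the pairings $A_k\times A_{d-k}\to A_d\simeq\C$ are perfect.

\begin{defin}
A graded $R$-module $M$ of finite length has the \emph{weak Lefschetz property} (WLP) if for some $\ell\in V$ all the maps $\ell:M_k\to M_{k+1}$ have maximal rank. An Artinian algebra has the \emph{Sperner property} if each of its ideals can be generated by at most $\max_k h_k$ elements.
\end{defin}

\begin{lem}\label{lem:hall}
A Gorenstein algebra $A$ of socle degree three is Sperner if and only if $\dim XA_1\ge\dim X$ for every subspace $X\subseteq A_1$. In particular, the WLP implies the Sperner property.
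\end{lem}

\begin{proof}
Let $\m$ be the maximal ideal. The ideal $(X)+\m^2$ needs $\dim X+n-\dim XA_1$ generators, so the condition is necessary. Conversely, an ideal needs no more generators than its ideal of initial forms, so it suffices to consider a proper graded ideal $J$. If $J_2=0$, then $J\subseteq A_3$. Otherwise $J_2A_1=A_3$, and $J$ needs $\dim J_1+\dim J_2-\dim J_1A_1\le n$ generators.
\end{proof}

\subsection{Koszul homology}

For a graded $R$-module $M$, the number $\beta_{i,i+q}(M)=\dim\Tor^R_i(M,\C)_{i+q}$ is the dimension of the middle homology of
$$\textstyle\bigwedge^{i+1}V\otimes M_{q-1}\longrightarrow\bigwedge^{i}V\otimes M_{q}\longrightarrow\bigwedge^{i-1}V\otimes M_{q+1}.$$
We put $t_i(M)=\max\{j:\beta_{i,j}(M)\ne0\}$.

\begin{defin}
An algebra $A$ has \emph{property $N_p$} if $\beta_{i,i+q}(A)=0$ for all $i\le p$ and $q\ge2$. We always assume $p\ge1$.
\end{defin}

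We use the following standard facts, for $M$ of finite length with graded dual $M^\vee$.
\begin{enumerate}
\item[(K1)] $\beta_{i,j}(M^\vee)=\beta_{n-i,n-j}(M)$. In particular, $\beta_{i,j}(A)=\beta_{n-i,n+d-j}(A)$ if $A$ is Gorenstein of socle degree $d$.
\item[(K2)] If a finitely generated module $N$ vanishes in degrees less than $c$ and $\beta_{i,i+c}(N)=0$, then $\beta_{j,j+c}(N)=0$ for all $j\ge i$.
\item[(K3)] Let $U\subseteq V$. If $\beta_{i,i+q}(M)=0$ for all $i\le p$, $q\ge 2$ over $\Sym U$, then the same holds over $\Sym V$. The converse is true if a complement of $U$ annihilates $M$.
\end{enumerate}
To see (K3), add one variable at a time and use the exact sequence
$$\Tor^{\Sym U}_i(M,\C)_{i+q}\to\Tor^{\Sym V}_i(M,\C)_{i+q}\to\Tor^{\Sym U}_{i-1}(M,\C)_{i-1+q}.$$
Its first map is injective when the new variable acts as zero.

The next lemma is a special case of the bounds of Eisenbud, Huneke and Ulrich \cite{EHU}.

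\begin{lem}\label{lem:ehu}
Let $M$ have finite length and let $K\subseteq V$ have codimension $r\ge1$. Then $M/KM$ vanishes in degrees greater than $t_r(M)-r$.
\end{lem}

\begin{proof}
Let $S=R/(K)$, with maximal ideal $\mathfrak n$, and let $G$ be the minimal free resolution of $M$ tensored with $S$. The homology of $G$ has finite length, and each $G_i$ has local cohomology only in cohomological degree $r$. Comparing the two spectral sequences of the tensor product of $G$ with the \v Cech complex gives $M/KM=H_0(G)\simeq H_r(H^r_{\mathfrak n}(G_\bullet))$. Finally, $H^r_{\mathfrak n}(S(-t))$ vanishes in degrees greater than $t-r$.
\end{proof}

\begin{rmk}\label{rmk:turan}
Each algebra of socle degree at least three associated in \cite{GZ} to a simplicial complex has a quotient $\C[u,v]/(u^2,v^2)$ by linear forms, given by an edge $\{u,v\}$. Hence $t_2\ge4$, and $N_2$ fails.
\end{rmk}

We recall \emph{Nagata idealization}. If $B$ is a graded Artinian algebra with $B_0=\C$ and top degree $d-1$, let $W=B^\vee(-d)$, so that $W_k=B_{d-k}^*$. Then $B\ltimes W=B\oplus W$, with $W^2=0$, is Gorenstein of socle degree $d$.

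\subsection{Pure resolutions}

Let $\mathbf d=(0=d_0<d_1<\dots<d_n)$ be integers. Put $e_i=d_i-d_{i-1}$ and $\lambda_i=\sum_{j>i}(e_j-1)$. Eisenbud, Fl\o ystad and Weyman \cite{EFW} construct a $\GL(V)$-equivariant $R$-module $E(\mathbf d)$ of finite length whose $i$-th syzygies all have degree $d_i$. As a representation,
\begin{equation}\label{eq:efw}
E(\mathbf d)_k=\bigoplus_{0\le a_i\le e_i-1,\ \ a_1+\dots+a_n=k}\SSS_{\lambda+a}V,
\end{equation}
where $\SSS_\mu$ is the Schur functor. By the theorem of Eisenbud and Schreyer \cite{ES}, the Betti table of a module of finite length generated in degree zero is a positive rational combination of the Betti tables of such modules.

\section{The main results}

We begin with the positive statement. Differentiating a kernel vector is the classical device of Gordan and Noether; see \cite{BFP} for its use in Gorenstein algebras.

\begin{thm}\label{thm:inj}
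Let $A$ be an Artinian Gorenstein algebra of socle degree $d\ge3$ and codimension $n$, with property $N_p$. If $n\le2p+2$, then multiplication by a general linear form is injective on $A_1$. If moreover $d\le4$, then $A$ has the WLP.
\end{thm}

\begin{proof}
Suppose that no linear form is injective on $V=A_1$. Then there is a nonzero homogeneous polynomial map $h:V\to V$, which we may take of positive degree, with $a\,h(a)=0$ in $A_2$ for all $a\in V$. Fix $a$ with $z=h(a)\ne0$, and let $D$ be the differential of $h$ at $a$. Differentiating gives
\begin{equation}\label{eq:diff}
xz+a\,D(x)=0\qquad\text{for all }x\in V.
\end{equation}
Multiplying by $z$ we get $xz^2=0$ for all $x$, so $z^2=0$ because $d\ge3$. Thus $h^2=0$ identically, and differentiating again gives $zT=0$, where $T=D(V)$.

Let $r=\dim zV\ge 1$. From $zT=0$ we have $r\le n-\dim T$. By \eqref{eq:diff}, $zV=aT$. Euler's formula shows that $z\in T$, and $az=0$, so $r\le\dim T-1$. Therefore $n\ge2r+1$.

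The kernel $K$ of $z:V\to A_2$ has codimension $r$. Multiplication by $z$ maps $A/KA$ onto $zA$, which contains $A_d$. Hence $(A/KA)_{d-1}\ne0$, and Lemma \ref{lem:ehu} gives $t_r(A)\ge r+2$. So $r\ge p+1$ and $n\ge2p+3$, a contradiction. The last assertion follows by duality.
\end{proof}

\begin{cor}\label{cor:canonical}
Let $C$ be a general curve of genus $g\ge5$. Then every Artinian reduction of the canonical ring of $C$ by two linear forms has the WLP.
\end{cor}

\begin{proof}
The reduction is Gorenstein of socle degree three and codimension $g-2$. By Voisin's theorem \cite{V1,V2} it has property $N_p$ for $p=\lfloor(g-3)/2\rfloor$, and $g-2\le2p+2$.
\end{proof}

For the Sperner property, half as many linear steps suffice.

\begin{thm}\label{thm:sperner}
Let $A$ be an Artinian Gorenstein algebra of socle degree three and codimension $n$, with property $N_p$. If $n\le4p+4$, then $A$ has the Sperner property.
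\end{thm}

\begin{proof}
Suppose that $A$ is not Sperner. By Lemma \ref{lem:hall} there is $X_0\subseteq V=A_1$ with $\dim X_0V<\dim X_0$. The space $T_0=\{v\in V:vX_0=0\}$ is the orthogonal of $X_0V$ under the pairing $A_1\times A_2\to A_3$, so $\dim X_0+\dim T_0>n$. Put $X=X_0\cap T_0$ and $T=X_0+T_0$. Then
$$X\subseteq T,\qquad XT=0,\qquad\dim X+\dim T>n.$$
Let $m=n-\dim T$. We have $m<\dim X\le n-m$, whence $n\ge2m+1$. Since $XV$ is orthogonal to $T$, we also have $\dim XV\le m$. In particular $m\ge1$, as $A$ has no socle in degree one.

Choose a complement $U$ of $T$ in $V$ and a generator $\tau$ of $\bigwedge^{n-m}T$, and let $j=\lceil m/2\rceil$. Because $XT=0$, the Koszul differential of $A$ restricts to a map
$$\textstyle(\tau\wedge\bigwedge^jU)\otimes X\longrightarrow(\tau\wedge\bigwedge^{j-1}U)\otimes XV.$$
Now $\binom mj\ge\binom m{j-1}$ and $\dim X>\dim XV$, so the kernel contains some $\xi\ne0$. It is a cycle in $\bigwedge^iV\otimes A_1$, where $i=n-m+j=n-\lfloor m/2\rfloor$.

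We claim that $\xi$ is not a boundary. The exterior product $\bigwedge^iV\otimes V\to\bigwedge^{i+1}V$ sends the boundary of $\eta\in\bigwedge^{i+1}V$ to $\pm(i+1)\eta$, so it is injective on boundaries. But it kills $\xi$, because $\tau\wedge X=0$.

Hence $\beta_{i,i+1}(A)\ne0$. By (K1), $\beta_{q,q+2}(A)\ne0$ for $q=\lfloor m/2\rfloor$. Property $N_p$ forces $q\ge p+1$, so $m\ge2p+2$ and $n\ge2m+1\ge4p+5$.
\end{proof}

To show that this bound is attained we use the following case of the Green--Lazarsfeld secant conjecture, proved by Farkas and Kemeny \cite{FK}.

\begin{quote}
\emph{Let $C$ be a general curve of genus $g=2p+3$, let $L$ be a general line bundle of degree $2g$ on $C$, and let $\Gamma=\bigoplus_{k\ge0}H^0(C,L^k)$. Then $\beta_{p,p+2}(\Gamma)=0$ over $\Sym H^0(C,L)$.}
\end{quote}

\begin{thm}\label{thm:curve}
For every $p\ge1$ there is an Artinian Gorenstein algebra with Hilbert vector $(1,4p+5,4p+5,1)$ and property $N_p$ which has neither the Sperner property nor the WLP.
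\end{thm}

\begin{proof}
The ring $\Gamma$ is Cohen--Macaulay of dimension two, and $\dim\Gamma_k=2gk-g+1$ for $k\ge1$. Let $B$ be its quotient by two general elements of degree one. Put $U=B_1$ and $m=g-1=2p+2$. Then $B$ has Hilbert vector $(1,m,m+1)$, and its Betti numbers over $\Sym U$ are those of $\Gamma$. Until further notice, Betti numbers are taken over $\Sym U$.

Let $W=B^\vee(-3)$, which lives in degrees $1,2,3$. By (K1),
\begin{equation}\label{eq:dual}
\beta_{i,i+q}(W)=\beta_{m-i,\,m-i+3-q}(B).
\end{equation}
Since $\beta_{p,p+2}(B)=0$, applying (K2) to $W$ and using \eqref{eq:dual} gives
\begin{equation}\label{eq:row2}
\beta_{i,i+2}(B)=0\qquad\text{for }i\le p.
\end{equation}
In particular $B$ is generated by $U$. Consider the Koszul complex
$$\textstyle0\to\bigwedge^{p+2}U\to\bigwedge^{p+1}U\otimes B_1\to\bigwedge^pU\otimes B_2\to0.$$
It is exact on the left, and by \eqref{eq:row2} on the right. Put $b=\binom mp$. As $m=2p+2$, the three terms have dimensions $b$, $(m+2)b$ and $(m+1)b$. So the complex is also exact in the middle, that is, $\beta_{p+1,p+2}(B)=0$. Applying (K2) to the ideal of $B$ we obtain $\beta_{i,i+1}(B)=0$ for all $i\ge p+1$. Moreover $\beta_{i,i}(B)=0$ for $i\ge1$. Now \eqref{eq:dual} gives
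\begin{equation}\label{eq:W}
\beta_{i,i+q}(W)=0\qquad\text{for }i\le p,\ q\ge2.
\end{equation}

Let $A=B\ltimes W$. It is Gorenstein with Hilbert vector $(1,2m+1,2m+1,1)$, and $2m+1=4p+5$. As a $\Sym U$-module it is $B\oplus W$. By \eqref{eq:row2}, \eqref{eq:W} and (K3), we have $\beta_{i,i+q}(A)=0$ over $\Sym A_1$ for $i\le p$ and $q\ge2$. Thus $A$ is standard graded and has property $N_p$.

Finally $W_1A_1\subseteq W_2$, while $\dim W_1=m+1$ and $\dim W_2=m$. The conclusion follows from Lemma \ref{lem:hall}.
\end{proof}

For $p=1$ this is the idealization of an algebra with Hilbert vector $(1,4,5)$, a construction used in \cite{MSS} to study the Koszul property. Combining the three theorems, we obtain the following.

\begin{cor}\label{cor:threshold}
Among Artinian Gorenstein algebras of socle degree three with property $N_p$:
\begin{enumerate}
\item the least codimension in which the Sperner property fails is exactly $4p+5$;
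\item the least codimension in which Conjectures \ref{conj:inj} and \ref{conj:wlp} fail lies between $2p+3$ and $4p+5$.
\end{enumerate}
\end{cor}

In higher socle degree, linear syzygies do not even give unimodality. We combine the Tur\'an algebras of \cite{GZ} with the fact that high Veronese subrings of Koszul algebras have many linear syzygies. That fact is due to Bruns, Conca and R\"omer \cite{BCR}, and we include the short argument.

\begin{thm}\label{thm:veronese}
For every $p\ge1$ and $d\ge4$ there is a Koszul Artinian Gorenstein algebra of socle degree $d$, with property $N_p$, such that
$$h_1>h_2>\dots>h_{\lfloor d/2\rfloor}.$$
\end{thm}

\begin{proof}
Let $e=\max\{p,2\}$ and $D=de$. Let $B$ be the tensor product of $D-1$ copies of $B_0=\C[u_1,\dots,u_a]/(u_1,\dots,u_a)^2$, and let $T=B\ltimes B^\vee(-D)$. This is the Tur\'an algebra of order $(a,\dots,a)$. It is Gorenstein of socle degree $D$, and
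$$\dim T_k=\binom{D-1}{k}a^k+\binom{D-1}{D-k}a^{D-k}.$$
For $1\le k\le D/2$ this polynomial has degree $D-k$ in $a$. We fix $a$ so large that $\dim T_k$ is strictly decreasing in that range.

The algebra $T$ is Koszul (compare \cite{DV}). Indeed, $B_0^\vee$ is generated in a single degree and the square of the maximal ideal of $B_0$ is zero, so $\C$ and $B_0^\vee$ have linear resolutions over $B_0$. Taking tensor products, $B$ is Koszul and $B^\vee(-D)$ is a module generated in degree one with a linear resolution over $B$. The claim follows from Gulliksen's formula for the Poincar\'e series of an idealization \cite{Gu}.

Let $A=\bigoplus_kT_{ke}$. It is Gorenstein of socle degree $d$, it is Koszul by \cite{BF}, and its Hilbert vector has the required shape. It remains to prove $N_e$.

Let $S=\Sym T_1$ and let $F$ be the minimal free resolution of $T$ over $S$. Since $T$ is Koszul, $F_i$ is generated in degrees at most $2i$ \cite{ACI}. The $e$-th Veronese modules $F_i^{(e)}$ form an acyclic complex over $P=\Sym(S_e)$ resolving $A$. So $\Tor^P_j(A,\C)_{j+q}$ has a filtration by subquotients of the spaces $\Tor^P_{j-i}(F_i^{(e)},\C)_{j+q}$, $0\le i\le j$. Green's theorem \cite{Gr} says that
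$$\textstyle\bigwedge^{l+1}S_e\otimes S_{k-e}\to\bigwedge^lS_e\otimes S_k\to\bigwedge^{l-1}S_e\otimes S_{k+e}$$
is exact when $k\ge e+l$. The contribution of a summand $S(-t)$ of $F_i$ is the homology of this complex for $l=j-i$ and $k=(q+i)e-t$. If $q\ge2$ and $j\le e$, then $k\ge2e+i(e-2)\ge e+l$. Hence $\Tor^P_j(A,\C)_{j+q}=0$, and by (K3) the algebra $A$ has property $N_e$.
\end{proof}

We turn to modules. Call a module of finite length \emph{level} if it is generated in degree zero and its socle lies in a single degree $s$. The next theorem shows that Lemma \ref{lem:ehu} is sharp for every such Betti table, even for general linear forms. Related questions on maps between the modules $E(\mathbf d)$ are studied in \cite{BEKS}.

\begin{thm}\label{thm:modules}
Let $n\ge2$ and let $M$ be a level $R$-module of socle degree $s$. Let $\alpha$ be the least degree of a relation of $M$, and let $t_r=t_r(M)$.
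\begin{enumerate}
\item For every nonzero $\ell\in V$, the map $\ell:M_k\to M_{k+1}$ is injective if $k<\alpha-1$ and surjective if $k>t_{n-1}-n$.
\item There is a level module $N$, whose Betti table is an integer multiple of that of $M$, such that:
\begin{enumerate}
\item no linear form is injective on $N_k$ for any $k$ with $\alpha-1\le k\le s$;
\item for every subspace $K\subseteq V$ of codimension $r$, $1\le r\le n-1$, the module $N/KN$ is nonzero in all degrees $0,1,\dots,t_r-r$.
\end{enumerate}
\end{enumerate}
In particular, no linear form has maximal rank from $N_k$ to $N_{k+1}$ for any $k$ with $\alpha-1\le k\le t_{n-1}-n$.
\end{thm}

\begin{proof}
The module $M$ agrees with a free module in degrees less than $\alpha$. Together with Lemma \ref{lem:ehu}, this proves (1).

By \cite{ES}, some multiple of the Betti table of $M$ is the Betti table of a direct sum $N$ of modules $E(\mathbf d)$. All of them have $d_n=s+n$, one of them has $d_1=\alpha$, and for each $r$ one of them has $d_r=t_r$. So it is enough to prove (a) and (b) for $E=E(\mathbf d)$, with $d_1$ and $d_r$ in place of $\alpha$ and $t_r$.

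(a) Let $\ell\neq0$ and write $V=V'\oplus\C\ell$. Multiplication by $\ell$ commutes with $\GL(V')$. By the branching rule, $\SSS_\nu V'$ occurs in $\SSS_\mu V$ if and only if $\mu_i\ge\nu_i\ge\mu_{i+1}$ for $i=1,\dots,n-1$. Choose integers $0\le c_i\le e_i-1$ for $i=2,\dots,n$, and put $\nu_i=\lambda_{i+1}+c_{i+1}$. Then $\lambda_{i+1}\le\nu_i\le\lambda_i$, so $\nu$ is a partition. It occurs in the summand $\SSS_{\lambda+a}V$ of \eqref{eq:efw} if and only if $a_i\le c_i$ for all $i\ge2$. The last degree in which it occurs in $E$ is therefore
$$k=e_1-1+c_2+\dots+c_n,$$
and $\ell$ kills the corresponding isotypic component of $E_k$. As the $c_i$ vary, $k$ takes every value from $d_1-1$ to $d_n-n=s$.

(b) Write $V=V'\oplus K$. Choose integers $0\le c_i\le e_i-1$ for $i=1,\dots,r$, and put $\nu=(\lambda_1+c_1,\dots,\lambda_r+c_r)$ and $k=c_1+\dots+c_r$. The representation $\SSS_\nu V'$ occurs in $E_k$: it is generated by a highest weight vector of the summand with $a=(c_1,\dots,c_r,0,\dots,0)$. It can occur in $\SSS_{\lambda+a}V$ only if $\nu\subseteq\lambda+a$, that is, only if $a_i\ge c_i$ for $i\le r$. So it does not occur in $E_{k-1}$. Since $\GL(V')$ acts trivially on $K$, it does not occur in $KE_{k-1}$ either, and $(E/KE)_k\ne0$. As the $c_i$ vary, $k$ takes every value from $0$ to $d_r-r$.

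The last assertion follows from (a) and from (b) with $r=n-1$.
\end{proof}

\begin{cor}\label{cor:ci}
Let $A$ be an Artinian complete intersection of degrees $2\le\delta_1\le\dots\le\delta_n$ and socle degree $s$, with $n\ge2$. There is a self-dual module $N$, whose Betti table is a multiple of that of $A$, on which no linear form has maximal rank from $N_k$ to $N_{k+1}$ for any $k$ with $\delta_1-1\le k\le s-\delta_1$. For quadrics, these are all the degrees $1\le k\le n-2$.
\end{cor}

\begin{proof}
Here $\alpha=\delta_1$ and $t_{n-1}=s+n-\delta_1$. Take the module $N$ of Theorem \ref{thm:modules} and replace it by $N\oplus N^\vee(-s)$.
\end{proof}

Thus the theorem of \cite{HMNW} in three variables, and Theorem \ref{thm:inj} above, are not consequences of the shape of the resolution alone. For quadrics, two generators are already enough to destroy the WLP.

\begin{ex}
Over $\C[x_1,x_2]$, the module $E=E(0,2,4)$ has generators $v_1,v_2$ and relations
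$$x_1^2v_1,\qquad x_1^2v_2+2x_1x_2v_1,\qquad2x_1x_2v_2+x_2^2v_1,\qquad x_2^2v_2.$$
They say that $(c_1x_1+c_2x_2)^2(c_1v_1+c_2v_2)=0$ for all $c_1,c_2$. Its Betti numbers are $2,4,2$, in degrees $0,2,4$. For $n=2k+1\ge3$, let
$$N=E\otimes\C[x_3,\dots,x_n]/(x_3^2,\dots,x_n^2).$$
The Betti table of $N$ is exactly twice that of a complete intersection of $n$ quadrics, so $\dim N_k=\dim N_{k+1}$. Let $\ell=y_1+\dots+y_n$, where $y_i=c_ix_i$ and all $c_i\ne0$. The element
$$(y_1+y_2-y_3)(y_4-y_5)\cdots(y_{n-1}-y_n)(c_1v_1+c_2v_2)\in N_k$$
is nonzero and is killed by $\ell$. Hence $N$ fails the WLP.
\end{ex}

\end{document}
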